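\documentclass[11pt]{article}

\usepackage{cite}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsfonts,amsthm}

\def\eps{\epsilon}
\def\im{\mathrm{i}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\MM{\mathbb{M}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\R{\mathcal{R}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\norma#1{\left\| #1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]

\title{Nonexistence of moving breathers \\ in DNLS lattices of dimension two and higher.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the DNLS equation on $\ZZ^n$, $n\geq2$, has no nonzero
solution which stays exponentially localized around a point moving with
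constant nonzero velocity. This holds for the cubic equation and for
every other smooth on-site nonlinearity. The mesh, the amplitude, the
direction of motion and the internal dynamics of the pulse are
arbitrary. For solutions which are periodic up to a nonzero translation
and a phase, finiteness of the $\ell^2$ norm is enough, except possibly
for $2^n$ values of the phase. The proof continues the tail of the
solution analytically along the complex dispersion surface.
\end{abstract}

\section{Introduction}
\label{intro}

This paper is concerned with the question whether the localized
solutions of the discrete nonlinear Schr\"odinger (DNLS) equation can
move through the lattice.

Bambusi and Penati \cite{BP10} showed, in dimension one and two, that
the ground state of the continuous NLS equation survives discretization
and gives rise to standing breathers. In the continuum the ground state
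can also be given any velocity. Whether the lattice has travelling
counterparts of these solutions is a problem which goes back to the work
of Peyrard and Kruskal on kinks \cite{PK84}; see also \cite{FK99}.
Jenkinson and Weinstein \cite{JW16} state it as the motivating question
of their study of the cubic DNLS in dimension $1$, $2$ and $3$. {\it We
show that in dimension $n\geq2$ there are no exponentially localized
travelling solutions, at any amplitude.}

To explain the mechanism, take a wave travelling with speed $c$ along
the first axis of $\ZZ^2$. Far from the axis it should be a
superposition of evanescent linear waves. The one with longitudinal wave
number $k\in\RR$ has a transversal decay rate $\kappa$ given by
\[
2\cosh\kappa=|\lambda-ck-2\cos k| ,
\]
where $\lambda$ is a frequency. Localization in the direction of motion
suggests that the amplitude of this wave is analytic in $k$. If
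$c\neq0$, the right hand side is smaller than $2$ on some interval.
There the wave does not decay, so its amplitude has to vanish. One would
conclude that all the amplitudes vanish, and that the solution has no
tail.

The difficulty is that the nonlinearity creates products of three or
more evanescent waves. A product may have the same momentum as the wave
we are following and decay more slowly, and then the amplitude of that
wave has no reason to be analytic. Perturbation theory does not help,
since the decay rate of the solution is unknown and may be arbitrarily
small. The main point of the paper is that {\it there is a path on the
dispersion surface, from the slowest wave in the tail to the forbidden
ones, which avoids all such products}. This follows from an elementary
inequality for the lattice dispersion relation, Proposition
\ref{p.sums}. The coefficients of the nonlinearity play no role in it.

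Most of the earlier work deals with $n=1$. There the Ablowitz--Ladik
lattice has exact moving solitons \cite{AL76}. For saturable on-site
nonlinearities, solitons which move without radiation at special
velocities have been found numerically and by exponential asymptotics
\cite{MCKC06,OB07}. For the cubic equation a normal form analysis is
given in \cite{PR05}, and moving solitons are known to persist over long
finite times \cite{BF19}. The Peierls--Nabarro barrier near the
continuous limit is bounded from above in \cite{JW16}, and the
associated eigenvalues are computed asymptotically in \cite{LKC25}. In
dimension two, very mobile pulses have been observed numerically in the
saturable model \cite{VJ06}. We are not aware of an earlier theorem
which excludes moving solitons of the cubic DNLS at all amplitudes and
speeds.

The use of analytic continuation along the dispersion surface comes from
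the linear Rellich type theorems \cite{Lit66,Hor73,KV00,IM14}. These
need a perturbation which has compact support or decays faster than any
exponential. Our separation of single waves from their products is
modelled on that of one particle states from the many particle continuum
in field theory \cite{GJ87}. The last step of the proof is a Carleman
estimate in the spirit of \cite{EKPV11,FV17}.

Section \ref{Main} contains the statements. In Section \ref{cont} we
introduce expansions of the tail and prove the continuation theorem. In
Section \ref{appl} we study the dispersion surface, check the hypotheses
of that theorem and complete the proofs.


\section{Main result.}
\label{Main}

Consider the equation
\begin{equation}
\label{DNLS}
\im\dot\psi_l=-\frac1{\mu^2}(\Delta_1\psi)_l-G(|\psi_l|^2)\psi_l ,
\qquad l\in\ZZ^n,
\end{equation}
where $(\Delta_1\psi)_l=\sum_{|j-l|=1}(\psi_j-\psi_l)$, the mesh $\mu>0$
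is arbitrary, and
\[
G\in C^\infty([0,\infty),\RR),\qquad G(0)=0 .
\]
This includes $\pm|\psi|^{2p}\psi$ for all integers $p\geq1$, and the
cubic--quintic and saturable models.

\begin{theorem}
\label{t.main}
Let $n\geq2$ and $c\in\RR^n\setminus\{0\}$. Let $\psi$ be a solution of
\eqref{DNLS} such that, for some $C,a>0$,
\begin{equation}
\label{e.loc}
|\psi_l(t)|\leq Ce^{-a|l-ct|},\qquad l\in\ZZ^n,\quad t\geq0 .
\end{equation}
Then $\psi\equiv0$.
\end{theorem}

When the motion is periodic, exponential decay can be proved rather than
assumed. Let $\omega(k):=\mu^{-2}\sum_j(2-2\cos k_j)$ be the linear
dispersion relation.

\begin{definition}
A {\em moving breather} is a nonzero solution
$\psi\in C^1(\RR,\ell^2(\ZZ^n))$ of \eqref{DNLS} such that
\begin{equation}
\label{e.mb}
\psi_{l+r}(t+T)=e^{\im\alpha}\psi_l(t)
\end{equation}
for some $r\in\ZZ^n\setminus\{0\}$, $T>0$ and $\alpha\in\RR$. The phase
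$e^{\im\alpha}$ is a {\em threshold} if it equals
$e^{\im(k\cdot r-T\omega(k))}$ for some real $k$ with
$\nabla\omega(k)=r/T$.
\end{definition}

For given $r$ and $T$ there are at most $2^n$ thresholds.

\begin{theorem}
\label{t.l2}
If $n\geq2$, equation \eqref{DNLS} has no moving breather whose phase is
not a threshold.
\end{theorem}

\subsection{Comments.}

\begin{enumerate}
\item Theorem \ref{t.main} covers travelling waves
  $e^{-\im\lambda t}\phi(l-ct)$ with exponentially decaying profile, for
  every frequency and every direction, rational or not. It also covers
  pulses with several humps, vortices, and pulses whose shape varies
  quasiperiodically or chaotically. A travelling wave of finite norm in
  a rational direction satisfies \eqref{e.mb}.

\item The statement is false for $c=0$, because of the standing
  breathers of \cite{MA94,Wei99,BP10}. Thus none of them can be
  continued to an exponentially localized solution with nonzero
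  velocity. No smooth choice of $G$ repairs this, even one for which the
  Peierls--Nabarro barrier vanishes.

\item A moving pulse cannot emerge asymptotically either. Suppose that
  \[
  |\psi_l(t)|\leq Ce^{-a|l-ct|}+\eta(t),\qquad c\neq0,\qquad
  \eta(t)\to0\ \hbox{ as }t\to\infty .
  \]
  Then $\sup_l|\psi_l(t)|\to0$. Otherwise a sequence of space-time
  translates of $\psi$ would converge to a nonzero solution satisfying
  \eqref{e.loc}.

\item Some cases are left open. We do not exclude pulses decaying more
  slowly than any exponential, when their phase is a threshold or their
  motion is not periodic. We use the Taylor expansion of $G$ at zero to
  arbitrary order, so noninteger powers $p$, among them those considered
  in \cite{BP10} for $n=2$, are not covered. The method says nothing
  about $n=1$, where there is no wave number in which to continue.
\end{enumerate}


\section{The continuation theorem.}
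\label{cont}

Rescaling $t$, $c$ and $G$, we may take $\mu=1$. Put
$\psi_x(t)=e^{-2\im nt}\,\im^{x_1+\dots+x_n}u(t,x)$ and
$S_ju(x):=u(x+e_j)$. Then \eqref{DNLS} becomes
\begin{equation}
\label{e.u}
\im\partial_tu+\im\sum_{j=1}^n(S_j-S_j^{-1})u=f,\qquad f:=-G(|u|^2)u .
\end{equation}
In this section $u$ is a solution of \eqref{e.u} such that
\begin{equation}
\label{e.loc2}
|u(t,x)|\leq Ce^{-a|x-ct|}\qquad\hbox{for all }(t,x)\in\RR\times\ZZ^n,
\end{equation}
with $|c_n|\leq2$. We write $x=(x',x_n)$, $k=(k',k_n)$, and study the
decay of $u$ in the variable
\[
y:=x_n-c_nt .
\]

Let $\X$ be the space of functions on $\RR\times\ZZ^n$ with finite norm
\[
\norma b_\X:=\mathop{\rm ess\,sup}_{t,x_n}\sum_{x'}|b(t,x)| .
\]
It is an algebra, and it is preserved by multiplication by bounded
functions and by convolution with $L^1(\RR\times\ZZ^n)$. The symbol
$O(e^{-Ky})$ stands for $e^{-Ky}$ times an element of $\X$. The decay
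rate of $u$ is
\begin{equation}
\label{e.eps}
\eps:=\sup\{\kappa>0:\ e^{\kappa y}u\in\X\}\in(0,\infty] .
\end{equation}
In the rest of this section we suppose that $\eps<\infty$.

Let $\TT:=\RR/2\pi\ZZ$ and $\MM:=\RR\times\TT^n\times(0,\infty)$. A
point $z=(\tau,k,\kappa)\in\MM$ labels the evanescent wave
$e^{\im(k\cdot x-\tau t)}e^{-\kappa y}$. Multiplication of waves
corresponds to addition in $\MM$, and complex conjugation to
$z^*:=(-\tau,-k,\kappa)$. We call $\kappa$ the {\em height} of $z$, and
say that $(\tau,k,\kappa)$ lies {\em above} $(\tau,k,\kappa')$ if
$\kappa\geq\kappa'$.

Choosing a real representative of $k$, we get local coordinates
\[
\Omega:=\tau-c\cdot k,\qquad k',\qquad \zeta:=k_n+\im\kappa
\]
on $\MM$. The number $\Omega$ is the frequency in the moving frame.
Another representative changes it by a constant. On the wave $z$, the
left hand side of \eqref{e.u} acts as multiplication by
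\begin{equation}
\label{e.P}
P(z)=\Omega-\sum_{j<n}\gamma_j(k_j)-\gamma_n(\zeta),\qquad
\gamma_j(k):=2\sin k-c_jk .
\end{equation}
The {\em shell} is $\Sigma:=\{z\in\MM:P(z)=0\}$. Since $|c_n|\leq2$, the
zeros of $\gamma_n'$ are real. Hence $\partial_\zeta P\neq0$ on $\MM$,
and $(\Omega,k')$ are local coordinates on $\Sigma$. A {\em leaf path}
is a path in $\Sigma$ along which a continuous determination of $\Omega$
is constant.

For a bounded function $b$, its Fourier transform
$\hat b(\tau,k)=\sum_x\int b\,e^{-\im(k\cdot x-\tau t)}dt$ is a
distribution on $\RR\times\TT^n$.

\begin{definition}
\label{d.exp}
Let $v\in\X$ and let $\C\subset\MM$ be compact. An {\em expansion of $v$
of order $K$ carried by $\C$} is an identity
\begin{equation}
\label{e.exp}
v=\int_0^Ke^{-\kappa y}b_\kappa\,d\kappa+O(e^{-Ky})\qquad\hbox{on }\{y\geq0\},
\end{equation}
where $b_\kappa(t,x)$ is jointly measurable, $b_\kappa$ is bounded in
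$\X$, and ${\rm supp}\,\hat b_\kappa\times\{\kappa\}\subset\C$. For
$Z\subset\MM$ compact, we write $v\in\T(Z,K)$ if $v$ has an expansion of
every order $K'<K$ carried by every compact neighbourhood of $Z$.
\end{definition}

The nonlinearity improves the order of an expansion.

\begin{lemma}
\label{l.prod}
Let $Y=Y^*$ be a compact subset of $\{\kappa\geq\eps\}$, and let
$u\in\T(Y,K)$ with $K\geq\eps$. Let $Z$ be a compact set containing all
the sums of an odd number $N\geq3$ of points of $Y$ which have height at
most $K+2\eps$. Then $f\in\T(Z,K+2\eps)$.
\end{lemma}

\begin{proof}
Take $K'<K$, $\eps'<\eps$ and a compact neighbourhood $\C=\C^*$ of $Y$
inside $\{\kappa\geq\eps'\}$. Write $u=u_0+O(e^{-K'y})$, where $u_0$ is
the integral in \eqref{e.exp}. On $\{y\geq0\}$ both $u$ and $u_0$ are
$O(e^{-\eps'y})$. Taylor's formula for $G$, to a sufficiently high
order, gives
\[
f=\sum_{j=1}^Ja_j\,u_0^{j+1}\bar u_0^{\,j}+O\big(e^{-(K'+2\eps')y}\big).
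\]
Each monomial has the form $\int e^{-\kappa y}B_\kappa\,d\kappa$, where
$B$ is a convolution in $\kappa$ of $2j+1$ factors $b$ or $\bar b$. It
is therefore carried by the sum of $2j+1$ copies of $\C$. We move the
part $\kappa>K'+2\eps'$ into the remainder. By compactness, what is left
is carried by any prescribed neighbourhood of $Z$, provided $\C$ is
small enough.
\end{proof}

Conversely, the equation turns an expansion of $f$ into one of $u$. The
new waves which may appear lie on the shell, and the next theorem
removes some of them.

\begin{theorem}
\label{t.cont}
Let $Z\subset\{\kappa\geq\eps\}$ be compact and let $f\in\T(Z,K)$, with
$K\geq\eps$. Let $Y\supset Z$ be compact and let $K_1\leq K$. Put
$\mathcal O:=\{\kappa<K\}\setminus Z$, and assume that
\begin{itemize}
\item[i.] no point of $\mathcal O$ lies above a point of $Z$;
\item[ii.] every point of $\Sigma\setminus Y$ of height less than $K_1$
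  is joined to $\{\kappa<\eps\}$ by a leaf path contained in
  $\mathcal O$.
\end{itemize}
Then $u\in\T(Y,K_1)$.
\end{theorem}

\begin{proof}
The Fourier transform turns $\partial_\kappa-y$ into
\[
\bar D:=\partial_\kappa-\im(\partial_{k_n}+c_n\partial_\tau),
\]
which is $-2\im\partial_{\bar\zeta}$ in the coordinates
$(\Omega,k',\zeta)$. A distribution annihilated by $\bar D$ is locally a
holomorphic function of $\zeta$ with values in the distributions of
$(\Omega,k')$. In particular it can be restricted to each level of
$\kappa$.

\smallskip
{\it Step 1: continuation of $\hat f$ in $\zeta$.} Given an expansion of
$f$ of order $K'$ carried by $\C$, set
\[
f_\kappa:=e^{\kappa y}\Big(f-\int_0^\kappa e^{-sy}b_s\,ds\Big),
\qquad 0<\kappa<K' .
\]
This family is bounded in $\X$. For $y\leq0$ this is clear, and for
$y\geq0$ it follows from \eqref{e.exp}. Moreover
$(\partial_\kappa-y)f_\kappa=-b_\kappa$. Thus
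$F(\cdot,\kappa):=\hat f_\kappa$ satisfies $\bar DF=0$ outside $\C$.

Let $z\in\mathcal O$. By i, we can take $K'$ larger than the height of
$z$, and $\C$ disjoint from the vertical segment below $z$. Any two such
choices give the same $F$ at small heights. By analytic continuation
they give the same $F$ near the whole segment. So $F$ is well defined on
$\mathcal O$, and $\bar DF=0$ there. For $\kappa<\eps$ it is the
transform of $e^{\kappa y}f$. Hence, if $U$ denotes the transform of
$e^{\kappa y}u$,
\begin{equation}
\label{e.PU}
PU=F,\qquad \bar DU=0
\end{equation}
holds for $\kappa<\eps$.

\smallskip
{\it Step 2: analyticity in $k'$.} Fix $z\in\mathcal O$. In the
coordinates $(\Omega,k',\zeta)$, choose a neighbourhood
$I\times Q\times D$ of $z$ with compact closure in $\mathcal O$. Here
$I$ is an interval, $Q$ is a cube, and $D$ is a thin rectangle
containing a disc $D_0$ of height less than $a/2$. This is possible by
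i. For $\varphi\in C_c^\infty(I)$, let $F_\varphi(k',\zeta)$ be the
pairing of $F$ with $\varphi(\Omega)$.

Being holomorphic in $\zeta$, the distribution $F_\varphi$ equals its
convolution with a radial mollifier in $\zeta$. Since $f_\kappa$ is
bounded in $\X$, it follows that $F_\varphi$ is a continuous function on
$Q\times D$, bounded by $C\norma\varphi_{C^2}$. For $\zeta\in D_0$ and
$k=(k',\zeta)$ we have
\[
F_\varphi=\int\Big(\int\varphi(\Omega)e^{\im\Omega t}d\Omega\Big)
\sum_xf(t,x)e^{-\im k\cdot(x-ct)}\,dt .
\]
By \eqref{e.loc2} this extends holomorphically to $|{\rm Im}\,k'|<a/4$,
with a bound of the same form.

We now use Bernstein's argument for separately analytic functions (see
\cite{Sic69}). Expand $F_\varphi=\sum_\beta a_\beta(\zeta)T_\beta(k')$ in
the Chebyshev polynomials of $Q$. The $a_\beta$ are holomorphic on $D$
and bounded there by $C\norma\varphi_{C^2}$. On $D_0$ they are bounded
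by $C\norma\varphi_{C^2}e^{-\eta|\beta|}$, for some $\eta>0$. By the two
constants theorem, the latter bound holds on every compact subset of
$D$, with a smaller $\eta$. So the series converges on a complex
neighbourhood which does not depend on $\varphi$. Thus, near $z$, $F$ is
a holomorphic function of $(k',\zeta)$ with values in the distributions
of $\Omega$.

\smallskip
{\it Step 3: the residue.} Near a point of $\Sigma\cap\mathcal O$ write
$P=(\zeta-h(\Omega,k'))P_1$, with $h,P_1$ analytic and $P_1\neq0$.
Integrating over a small fixed circle around this point, define
\[
\R(\Omega,k'):=\frac1{2\pi\im}\oint\frac FP\,d\zeta .
\]
These local definitions agree, and give a distribution on
$\Sigma\cap\mathcal O$. By Step 2, $\R$ is an analytic function of $k'$
with values in the distributions of $\Omega$. In a small box $I\times Q$
its support is therefore of the form $I'\times Q$. Consequently a leaf
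path in $\mathcal O$ is either contained in ${\rm supp}\,\R$ or disjoint
from it. By \eqref{e.PU}, $\R=0$ for $\kappa<\eps$. By ii, $\R=0$ on
$\Sigma\cap\mathcal O_1$, where
$\mathcal O_1:=\{\kappa<K_1\}\setminus Y$.

The integrals $\oint(\zeta-h)^j(F/P)\,d\zeta$ vanish for $j\geq1$, since
their integrands are holomorphic. Where $\R=0$ they vanish for $j=0$
too. Then all the negative Laurent coefficients of $F/P$ on the circle
are zero, and $F/P$ extends holomorphically to the disc. Such an
extension is unique. Hence $U$ extends to a solution of \eqref{e.PU} on
all of $\mathcal O_1$.

\smallskip
{\it Step 4: the expansion of $u$.} Fix $K'<K_1$ and a compact
neighbourhood $\C$ of $Y$. Let $\chi$ be a smooth function equal to $0$
near $Y$ and to $1$ outside $\C$. Define $u_\kappa$ and $b_\kappa$ by
\[
\hat u_\kappa:=(\chi U)(\cdot,\kappa),\qquad
\hat b_\kappa:=-\big((\bar D\chi)U\big)(\cdot,\kappa),\qquad 0<\kappa\leq K'.
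\]
For small $\kappa$ one has $u_\kappa=e^{\kappa y}u$ and $b_\kappa=0$.
Integrating $(\partial_\kappa-y)u_\kappa=-b_\kappa$ we obtain
\[
u=\int_0^{K'}e^{-\kappa y}b_\kappa\,d\kappa+e^{-K'y}u_{K'} .
\]
This is an expansion carried by $\C$, provided $u_\kappa$ and $b_\kappa$
are bounded in $\X$.

By a partition of unity it is enough to bound the inverse transform of
$\chi_0U$, where $\chi_0$ either has small support in $\mathcal O_1$ or
is a cutoff to large $|\tau|$. Suppose first that $P\neq0$ on the
support of $\chi_0$, as is the case for large $|\tau|$. Then
$\chi_0U=(\chi_0/P)\hat f_\kappa$. The multiplier $\chi_0/P$ is bounded
in $H^{n+1}(\RR\times\TT^n)$, so its inverse transform is bounded in
$L^1$. This gives the bound.

Suppose next that $\chi_0$ is supported very close to a point of
$\Sigma$. We write $U$ as its mean value over circles of a fixed small
radius in $\zeta$. These circles stay away from $\Sigma$, and a
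translation in $(\tau,k)$ is an isometry of $\X$. So this case reduces
to the previous one.
\end{proof}


\section{Applications to moving breathers}
\label{appl}

In the first three subsections $n\geq2$, the solution $u$ satisfies
\eqref{e.loc2}, and
\begin{equation}
\label{e.c}
c_j=2\cos\delta_j,\qquad 0<\delta_1\leq\dots\leq\delta_n\leq\frac\pi2,
\qquad \delta_1<\frac\pi2 .
\end{equation}
We will see in Section \ref{s.proof} that this is no restriction. Until
the end of the proof of Proposition \ref{p.super} we keep the assumption
$\eps<\infty$.

\subsection{The shell}

The imaginary part of $P=0$ reads $2\cos k_n\sinh\kappa=c_n\kappa$.
Hence $\Sigma$ has two components, $\Sigma_+$ and
$\Sigma_-=\Sigma_+^*$, on which
\[
k_n=\pm s(\kappa),\qquad
s(\kappa):=\arccos\frac{\kappa\cos\delta_n}{\sinh\kappa}
\in\Big[\delta_n,\frac\pi2\Big].
\]
Define the real function
$g(\kappa):=\gamma_n(s(\kappa)+\im\kappa)-\gamma_n(\delta_n)$. Note that
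$s(0)=\delta_n$ and $g(0)=0$.

\begin{lemma}
\label{l.g}
One has $0\leq s'\leq1$ and $g'(\kappa)\geq\kappa^2$. The function
$\sqrt g$ is superadditive on $[0,\infty)$.
\end{lemma}

\begin{proof}
Put
\[
L:=c_n\Big(\coth\kappa-\frac1\kappa\Big),\qquad
R:=\Big(\frac{4\sinh^2\kappa}{\kappa^2}-c_n^2\Big)^{1/2}.
\]
Both functions are nondecreasing, and
$0\leq L\leq2\kappa/3\leq2\kappa/\sqrt3\leq R$. One computes
$\gamma_n'(s+\im\kappa)=\kappa(L-\im R)$. Since
$g'=\kappa(L-\im R)(s'+\im)$ is real,
\[
s'=\frac LR,\qquad \frac{g'}\kappa=R+\frac{L^2}R .
\]
This gives the two inequalities. As $L\leq R$, the function $g'/\kappa$
is nondecreasing. Then so is $\sqrt g/\kappa$, which implies
superadditivity.
\end{proof}

On $\Sigma_+$ we use the global coordinates
\[
\xi_j:=\delta_j-k_j\in\TT\quad(j<n),\qquad
E:=g(\kappa)-g(\eps)\in(-g(\eps),\infty).
\]
Thus $E<0$ means $\kappa<\eps$. Put $\lambda(\xi):=\xi-\sin\xi$ and, for
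real $\xi$,
\begin{equation}
\label{e.V}
V_j(\xi):=\gamma_j(\delta_j)-\gamma_j(\delta_j-\xi)
=2\sin\delta_j\,(1-\cos\xi)-c_j\lambda(\xi).
\end{equation}
Since $V_j'=2\cos(\delta_j-\xi)-2\cos\delta_j$, the function $V_j$
decreases on $[2\delta_j-2\pi,0]$ and increases on $[0,2\delta_j]$. At
$2\delta_j$ it has the local maximum
\[
H_j:=V_j(2\delta_j)=2\gamma_j(\delta_j)=4\int_0^{\delta_j}r\sin r\,dr
\leq\frac43\delta_j^3 .
\]
The smallest of these numbers is $H:=H_1$. For the representative
$k_j=\delta_j-\xi_j$, $k_n=s(\kappa)$, the equation of $\Sigma_+$ is
\begin{equation}
\label{e.Om}
\Omega=\Omega_0+E-\sum_{j<n}V_j(\xi_j),\qquad
\Omega_0:=\frac12\sum_{j=1}^nH_j+g(\eps)>H .
\end{equation}
So leaf paths are those along which $E-\sum_{j<n}V_j(\xi_j)$ is
constant.

We need an even and periodic substitute for $V_j$. For $r\geq0$ let
$w_j(r):=V_j(\min\{r,2\delta_j\})^{1/2}$, and set
\[
W_j(\xi):=w_j\big({\rm dist}(\xi,2\pi\ZZ)\big)^2,\qquad
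W(\xi_1,\dots,\xi_{n-1}):=\sum_{j<n}W_j(\xi_j).
\]
By \eqref{e.V},
\begin{equation}
\label{e.VW}
V_j(r)=W_j(r),\qquad V_j(-r)=W_j(-r)+2c_j\lambda(r)
\qquad\hbox{for }0\leq r\leq2\delta_j .
\end{equation}

\begin{lemma}
\label{l.W}
Each $w_j$ is nondecreasing and subadditive. The function $\sqr{W}$ is
even and subadditive on $\TT^{n-1}$.
\end{lemma}

\begin{proof}
On $(0,\pi]$ the function $(1-\cos r)/r^2$ decreases. The function
$\lambda(r)/r^2$ increases there, because
$r\lambda'-2\lambda=4\cos^2(r/2)\,(\tan(r/2)-r/2)$. Hence $w_j(r)/r$ is
nonincreasing, and $w_j$ is subadditive. The claim on $W$ follows from
Minkowski's inequality.
\end{proof}

\subsection{Paths which avoid the products}

Let $K>\eps$ be defined by $g(K)=g(\eps)+H$, so that $E\leq H$ means
$\kappa\leq K$.

\begin{definition}
We put
\[
\A_+:=\{z\in\Sigma_+:\ W(\xi)\leq E\leq H\},\qquad
\B_+:=\{z\in\Sigma_+:\ E\leq\min\{W(\xi),H\}\},
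\]
and $\A:=\A_+\cup\A_+^*$, $\B:=\B_+\cup\B_+^*$.
\end{definition}

The set $\A$ is compact. It consists of the linear waves which we
provisionally allow in the tail of $u$. The continuation will take place
in $\B$.

\begin{lemma}
\label{l.paths}
\begin{itemize}
\item[(a)] Every point of $\Sigma\setminus\A$ of height at most $K$ is
  joined to $\{\kappa<\eps\}$ by a leaf path in $\B$ along which the
  height does not increase.
\item[(b)] The two points of $\A$ of height $\eps$ are joined to
  $\{\kappa<\eps\}$ by leaf paths in $\B$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry we work on $\Sigma_+$. Each path below is stopped just after
$E$ has become negative.

(a) At the starting point $E\leq H$ and $E<W(\xi)$. Take representatives
$\xi_j\in(2\delta_j-2\pi,2\delta_j]$ and move them monotonically to $0$,
one after the other. During this motion $V_j$ does not increase. Neither
does $V_j-W_j$, by \eqref{e.VW} and because $W_j$ is constant on
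$[2\delta_j-2\pi,-2\delta_j]$. Hence $E$ and $E-W$ do not increase along
the leaf path. The path stays in $\B_+$, and $E$ becomes negative at the
latest when $\xi=0$.

(b) The starting point is $\xi=0$, $E=0$. Let $\xi_1$ increase from $0$
to $2\pi$, so that $E=V_1(\xi_1)\leq H$. On $[0,2\pi-2\delta_1]$ we
clearly have $V_1\leq W_1$. For $0\leq r\leq2\delta_1$,
\[
V_1(2\pi-r)=W_1(r)+2c_1\lambda(r)-2\pi c_1\leq W_1(2\pi-r).
\]
So the path stays in $\B_+$. Finally $V_1(2\pi)=-2\pi c_1<0$.
\end{proof}

The last inequality is the only place where $c\neq0$ is used. We now
come to the main estimate.

\begin{proposition}
\label{p.sums}
No point of $\B$ lies above a sum of an odd number $N\geq3$ of points of
$\A$.
\end{proposition}

\begin{proof}
Suppose the contrary. Then there are $z=(\tau,k,\kappa)\in\B$, signs
$\sigma_i=\pm1$ and points $(\tau_i,k^i,\kappa_i)\in\A_+$ such that
\[
(\tau,k)=\sum_{i=1}^N\sigma_i(\tau_i,k^i),\qquad
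\kappa\geq\sum_{i=1}^N\kappa_i .
\]
The integer $q:=\sum\sigma_i$ is odd. Replacing $z$ by $z^*$ if
necessary, we assume $q\geq1$. Let $(\xi^i,E_i)$ be the coordinates of
the $i$-th point, with $|\xi_j^i|\leq\pi$, and let
$E:=g(\kappa)-g(\eps)$.

By Lemma \ref{l.g} and Minkowski's inequality,
\[
g(\eps)+E\geq\Big(\sum_i\sqrt{g(\eps)+E_i}\Big)^2
\geq9g(\eps)+\Big(\sum_i\sqrt{E_i}\Big)^2 .
\]
Therefore
\begin{equation}
\label{e.budget}
8g(\eps)+\Big(\sum_i\sqrt{E_i}\Big)^2\leq E\leq H .
\end{equation}

Put also $\xi^i_n:=\delta_n-s(\kappa_i)$. We claim that
\begin{equation}
\label{e.small}
\sum_i|\xi_j^i|<2\delta_j,\qquad j=1,\dots,n .
\end{equation}
For $j<n$ this follows from Lemma \ref{l.W}, since
\[
w_j\Big(\sum_i|\xi^i_j|\Big)\leq\sum_i\sqrt{E_i}<\sqrt H\leq w_j(2\delta_j).
\]
For $j=n$, Lemma \ref{l.g} and \eqref{e.budget} give
$\kappa^3/3\leq g(\kappa)\leq9H/8\leq3\delta_n^3/2$. Hence
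$\sum_i|\xi_n^i|\leq\sum_i\kappa_i\leq\kappa<2\delta_n$.

From now on we use the real representatives
\[
k_j^i=\delta_j-\xi_j^i,\qquad k_j=q\delta_j-\sum_i\sigma_i\xi_j^i,
\qquad j=1,\dots,n .
\]
The corresponding frequencies satisfy $\Omega=\sum_i\sigma_i\Omega_i$.

\smallskip
{\it The case $q=1$.} By \eqref{e.small}, $-\delta_n<k_n<3\pi/2$. Thus
$k_n\not\equiv-s(\kappa)$ modulo $2\pi$, and $z\in\B_+$. Its coordinates
are $\xi_j=\sum_i\sigma_i\xi^i_j$. Lemma \ref{l.W} and \eqref{e.budget}
yield $\sqrt{W(\xi)}\leq\sum_i\sqrt{E_i}<\sqrt E$. This contradicts the
definition of $\B_+$.

\smallskip
{\it The case $q\geq3$.} For $j<n$, let $\beta_j$ be the sum of
$|\xi_j^i|$ over the indices $i$ with $\sigma_i=1$ and $\xi_j^i<0$. Then
$0\leq\beta_j<\pi$ and, by \eqref{e.small},
\[
k_j-\delta_j\geq2\delta_j+\beta_j-(2\delta_j-\beta_j)=2\beta_j .
\]
The function $\lambda$ is increasing, and
$\lambda(2\beta)\geq2\lambda(\beta)$ on $[0,\pi]$. So \eqref{e.V} gives
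\[
V_j(\delta_j-k_j)\geq c_j\lambda(k_j-\delta_j)\geq2c_j\lambda(\beta_j).
\]
Moreover $k_n>0$, so that $k_n=\pm s(\kappa)+2\pi J$ with $J\geq0$, and
\[
\gamma_n(k_n+\im\kappa)=\pm\big(\gamma_n(\delta_n)+g(\kappa)\big)-2\pi Jc_n
\leq\gamma_n(\delta_n)+g(\kappa).
\]
Inserting these two bounds in $P(z)=0$ we find
\begin{equation}
\label{e.upper}
\Omega\leq\Omega_0+E-\sum_{j<n}2c_j\lambda(\beta_j).
\end{equation}

On the other hand $E_i\geq W(\xi^i)$. So \eqref{e.Om}, \eqref{e.VW} and
\eqref{e.small} show that
\[
-\sum_{j<n,\ \xi_j^i<0}2c_j\lambda(|\xi_j^i|)\leq\Omega_i-\Omega_0\leq E_i .
\]
We use the first inequality when $\sigma_i=1$ and the second when
$\sigma_i=-1$. Since $\lambda$ is convex on $[0,\pi]$ and
$\lambda(0)=0$, summation over $i$ gives
\begin{equation}
\label{e.lower}
\Omega\geq q\Omega_0-\sum_iE_i-\sum_{j<n}2c_j\lambda(\beta_j).
\end{equation}
From \eqref{e.upper}, \eqref{e.lower} and \eqref{e.budget} we get
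$2\Omega_0\leq E+\sum_iE_i\leq2H$. This contradicts \eqref{e.Om}.
\end{proof}

\subsection{Vanishing of the tail}

\begin{proposition}
\label{p.super}
One has $e^{\kappa y}u\in\X$ for every $\kappa>0$.
\end{proposition}

\begin{proof}
Suppose that $\eps<\infty$. Let $Z$ be the set of the points of height
at most $K+2\eps$ which lie above a sum of an odd number $N\geq3$ of
points of $\A$. Only finitely many $N$ occur, so $Z$ is compact. It is
contained in $\{\kappa\geq3\eps\}$. By Proposition \ref{p.sums} it is
disjoint from $\B$. Put $Y:=\A\cup Z$. Then $Y=Y^*$, and a sum of an odd
number $N\geq3$ of points of $Y$ belongs to $Z$ whenever its height is
at most $K+2\eps$.

By the definition of $\eps$ we have $u\in\T(Y,\eps)$, with
$b_\kappa=0$. Assume that $u\in\T(Y,K')$ for some $K'\in[\eps,K]$. Lemma
\ref{l.prod} gives $f\in\T(Z,K'+2\eps)$. By Lemma \ref{l.paths}(a),
Theorem \ref{t.cont} applies and gives
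\[
u\in\T\big(Y,\min\{K'+2\eps,K\}\big).
\]
After finitely many steps we obtain $u\in\T(Y,K)$, and hence
$f\in\T(Z,K+2\eps)$.

The order is now high enough to use the paths of Lemma
\ref{l.paths}(b), which reach height $K$. Consider the set of the points
of $\Sigma$ which are joined to $\{\kappa<\eps\}$ by a leaf path in
$\{\kappa<K+2\eps\}\setminus Z$. It is open in $\Sigma$, because one can
add small constants to $\xi$ and to $\Omega$ along a path. By Lemma
\ref{l.paths} it contains $\Sigma\cap\{\kappa\leq\eps\}$. Since
$\TT^{n-1}$ is compact, it contains $\Sigma\cap\{\kappa<K_1\}$ for some
$K_1\in(\eps,3\eps)$.

Theorem \ref{t.cont}, with $Z$ in place of $Y$, then gives
$u\in\T(Z,K_1)$. But $Z$ has a neighbourhood which does not meet
$\{\kappa\leq K_1\}$. Hence $e^{\kappa y}u\in\X$ for all
$0<\kappa<K_1$, against \eqref{e.eps}.
\end{proof}

\begin{lemma}
\label{l.carl}
If $e^{\kappa y}u\in\X$ for every $\kappa>0$, then $u\equiv0$.
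\end{lemma}

\begin{proof}
Let $\langle y\rangle:=(1+y^2)^{1/2}$. For large $\kappa$ choose
$\Psi(y)$ with $\Psi'=\kappa+\arctan y$, so that
$\Psi''=\langle y\rangle^{-2}$. Put $d(y):=\Psi(y+1)-\Psi(y)$ and
$S:=S_n$. Then
\[
e^{\Psi}\Big(\partial_t+\sum_j(S_j-S_j^{-1})\Big)e^{-\Psi}=\mathsf A+\mathsf B,
\]
where
\begin{align*}
\mathsf A&:=\partial_t+\sum_{j<n}(S_j-S_j^{-1})+(\cosh d)S-S^{-1}(\cosh d),\\
\mathsf B&:=c_n\Psi'-(\sinh d)S-S^{-1}(\sinh d).
\end{align*}
On $L^2(\RR\times\ZZ^n)$ the operator $\mathsf A$ is skew symmetric and
$\mathsf B$ is symmetric. So
$\norma{(\mathsf A+\mathsf B)v}^2\geq\langle[\mathsf B,\mathsf A]v,v\rangle$
for $v\in C_c^1(\RR,\ell^2)$.

The commutator of the terms containing $S^{\pm1}$ is
\[
\sinh2d(y)-\sinh2d(y-1)+mS^2+S^{-2}m,\qquad m:=\sinh\big(d(y+1)-d(y)\big).
\]
Its diagonal part is at least $C^{-1}e^{2\kappa}\langle y\rangle^{-2}$,
with $C$ independent of $\kappa$, while
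$|m|\leq C\langle y\rangle^{-2}$. The remaining terms of
$[\mathsf B,\mathsf A]$ come from $\partial_t$ and from $c_n\Psi'$. They
are shifts by at most one site, with coefficients bounded by
$Ce^\kappa\langle y\rangle^{-2}$. Thus, for $\kappa$ large,
\[
e^{\kappa}\norma{\langle y\rangle^{-1}v}\leq C\norma{(\mathsf A+\mathsf B)v}.
\]

Take $v=\theta(t/R)e^\Psi u$, where $\theta\in C_c^\infty(\RR)$ equals
$1$ near $0$. By hypothesis $e^\Psi u(t)$ is bounded in $\ell^2$,
uniformly in $t$. Since $|G(|u|^2)|\leq C\langle y\rangle^{-1}$,
equation \eqref{e.u} gives
\[
\norma{(\mathsf A+\mathsf B)v}\leq C\norma{\langle y\rangle^{-1}v}+C_\kappa R^{-1/2}.
\]
Fix $\kappa$ so large that the first term can be absorbed, and let
$R\to\infty$. We obtain $u=0$.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}.}
\label{s.proof}

Suppose that $\psi\not\equiv0$. Choose $t_i\to\infty$ and $l_i\in\ZZ^n$
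with $l_i-ct_i$ bounded. The translates $\psi_{l+l_i}(t+t_i)$ have
bounded time derivatives. By the Arzel\`a--Ascoli theorem, a subsequence
converges to a solution which satisfies \eqref{e.loc} for all $t\in\RR$.
The limit is nonzero, because the $\ell^2$ norm is conserved and the
localization is uniform. Reflecting and permuting the coordinates in
\eqref{DNLS}, we arrange that $c_1\geq\dots\geq c_n\geq0$, with $c_1>0$.
We thus get a nonzero solution $u$ of \eqref{e.u} satisfying
\eqref{e.loc2}.

Next we check that $c_1<2$. From \eqref{e.u},
\[
\frac d{dt}\sum_xx_1|u|^2=2\norma u_{\ell^2}^2-\norma{S_1u-u}_{\ell^2}^2 .
\]
Modulo translations, the orbit of $u$ is relatively compact in a sphere
of $\ell^2$. As $S_1-1$ is injective, $\norma{S_1u-u}_{\ell^2}$ is
bounded below by a positive constant. On the other hand
$\sum_xx_1|u|^2-c_1t\norma u_{\ell^2}^2$ is bounded. Hence $c_1<2$, and
\eqref{e.c} holds.

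Proposition \ref{p.super} and Lemma \ref{l.carl} now give $u\equiv0$, a
contradiction. \qed

\subsection{Proof of Theorem \ref{t.l2}.}

We show that a moving breather whose phase is not a threshold decays
exponentially. The linear ingredient is the following lemma. Its proof
splits waves into incoming and outgoing ones, as in \cite{Ens78}. Here
the hat denotes the Fourier transform on $\ZZ^n$.

\begin{lemma}
\label{l.div}
Let $e^{\im\Theta}$ be a real analytic map from $\TT^n$ to the unit
circle, with $\nabla\Theta\neq0$ on $M:=\{e^{\im\Theta}=1\}$. There are
$C,a>0$ with the following property. If $\phi\in\ell^2$, $h\in\ell^1$
and $(1-e^{\im\Theta})\hat\phi=\hat h$, then
\[
|\phi_l|\leq Ce^{-a|l|}\norma h_{\ell^1}+C\sum_{|j|\geq|l|/2}|h_j| .
\]
\end{lemma}

\begin{proof}
Let $Q_\varrho:=1-\varrho e^{\im\Theta}$, with $\varrho\neq1$ close to
$1$. We have $|Q_1|\leq2|Q_\varrho|$, and $M$ has measure zero. So
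$\hat h/Q_\varrho\to\hat\phi$ in $L^2$ as $\varrho\to1$. For any bounded
function $\theta$ on $\TT^n$ it follows that
\[
\phi_l=\lim_{\varrho\uparrow1}\sum_j\K_{l-j}h_j,\qquad
\hat\K:=\frac\theta{Q_\varrho}+\frac{1-\theta}{Q_{1/\varrho}} .
\]
Given $l\neq0$, we choose $\theta$ so that $|\K|\leq C$ everywhere and
$|\K_{l-j}|\leq Ce^{-a|l|}$ for $|j|\leq|l|/2$, uniformly in $\varrho$.
For $l=0$ only the first bound is needed.

The Fourier coefficients of $1/Q_\varrho$ are uniformly bounded. Indeed,
near a point of $M$ where, say, $\partial_1\Theta\neq0$, the function
$1/Q_\varrho$ is a uniformly smooth multiple of $1/(k_1-z)$. Here $z$ is
not real and does not depend on $k_1$. The Fourier transform of
$1/(k_1-z)$ in $k_1$ is bounded by $2\pi$, and a partition of unity
gives the claim.

The vectors $l-j$ with $|j|\leq|l|/2$ lie in a closed circular cone
$\Gamma$ of half angle $\pi/4$, which can be taken from a fixed finite
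family. Choose a smooth $\theta_0:\TT^n\to[0,1]$ such that
\[
\theta_0=0\ \hbox{ near }\{k\in M:-\nabla\Theta\in\Gamma\},\qquad
\theta_0=1\ \hbox{ near }\{k\in M:\nabla\Theta\in\Gamma\}.
\]
Let $\theta$ be the convolution of $\theta_0$ with
$(|l|/\pi)^{n/2}e^{-|l|k^2}$. Its Fourier coefficients are bounded in
$\ell^1$ uniformly in $l$, so $|\K|\leq C$. Moreover $\theta$ is entire,
and
\[
|\theta(k+\im\eta)|\leq C\exp\Big(|l|\,|\eta|^2
-\frac{|l|}2\,{\rm dist}(k,{\rm supp}\,\theta_0)^2\Big).
\]

There is a smooth real vector field $X$ on $\TT^n$ such that
$X\cdot\nabla\Theta>0$ on $M$, and $X\cdot v>0$ on ${\rm supp}\,\theta_0$
for all $v\in\Gamma\setminus\{0\}$. In fact these conditions are open
and convex, and they can be met at each point by the choice of
$\theta_0$. In $\int e^{\im k\cdot(l-j)}\theta/Q_\varrho\,dk$ we deform
the torus to $k+\im\sigma X(k)$, with $\sigma>0$ small and fixed. Near
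$M$ the deformation decreases $|e^{\im\Theta}|$. So $Q_\varrho$ does not
vanish during the deformation, and on the final contour it is bounded
below uniformly in $\varrho$.

On that contour, for $k$ in a fixed neighbourhood of
${\rm supp}\,\theta_0$, the integrand is bounded by
$Ce^{(C\sigma^2-\sigma/C)|l|}$. Elsewhere it is bounded by
$Ce^{(C\sigma-1/C)|l|}$. Both bounds are exponentially small if $\sigma$
is small. The term $(1-\theta)/Q_{1/\varrho}$ is treated in the same
way, with $X\cdot\nabla\Theta<0$ on $M$.
\end{proof}

Let $\psi$ be a moving breather, and put
$\Theta(k):=k\cdot r-T\omega(k)-\alpha$. If $e^{\im\alpha}$ is not a
threshold, $\Theta$ satisfies the hypothesis of the lemma. By
\eqref{e.mb} and Duhamel's formula,
\[
(1-e^{\im\Theta})\hat\psi(t)=\im e^{\im(k\cdot r-\alpha)}
\int_0^Te^{-\im(T-s)\omega}\big(G(|\psi|^2)\psi\big)^{\wedge}(t+s)\,ds .
\]
The multipliers on the right have exponentially decaying kernels. Let
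\[
A(R):=\sup\{|\psi_l(t)|:\ |l|\geq R,\ 0\leq t\leq T\},\qquad\nu:=\frac9{20}.
\]
Using \eqref{e.mb} for the times in $[T,2T]$, we deduce from Lemma
\ref{l.div} that
\begin{equation}
\label{e.A}
A(R)\leq Ce^{-aR}+C\sup_{0\leq t\leq T}\sum_{|l|\geq\nu R}|\psi_l(t)|^3
\end{equation}
for some $a>0$.

The set $\psi([0,T])$ is compact in $\ell^2$. So the last term in
\eqref{e.A} is $o(1)A(\nu R)$ as $R\to\infty$. By iteration, $A$ decays
faster than any power of $R$. In particular $\sum_l|\psi_l(t)|^{1/2}$ is
bounded, and \eqref{e.A} improves to
\[
A(R)\leq Ce^{-aR}+CA(\nu R)^{5/2}.
\]
Choose $\eta>0$ with $C\eta^{3/2}\leq1/2$. Then choose $R_0$ with
$A(R_0)\leq\eta/2$ and $Ce^{-aR_0/2}\leq\eta/2$. For small
$b\in(0,a/2]$ the bound $A(R)\leq\eta e^{-bR}$ holds on
$[R_0,R_0/\nu]$. Since $5\nu/2>1$, it extends by induction to all
$R\geq R_0$.

Together with \eqref{e.mb}, this gives \eqref{e.loc} with $c=r/T\neq0$.
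Theorem \ref{t.main} implies $\psi\equiv0$, a contradiction. \qed


\begin{thebibliography}{MCKC06}

\bibitem[AL76]{AL76}
M.~J. Ablowitz and J.~F. Ladik, \emph{Nonlinear differential-difference
equations and Fourier analysis}, J. Math. Phys. \textbf{17} (1976),
1011--1018.

\bibitem[BF19]{BF19}
J.~Bernier and E.~Faou, \emph{Existence and stability of traveling waves
for discrete nonlinear Schr\"odinger equations over long times}, SIAM J.
Math. Anal. \textbf{51} (2019), 1607--1656.

\bibitem[BP10]{BP10}
D.~Bambusi and T.~Penati, \emph{Continuous approximation of breathers in
one and two dimensional DNLS lattices}, Nonlinearity \textbf{23} (2010),
143--157.

\bibitem[EKPV11]{EKPV11}
L.~Escauriaza, C.~E. Kenig, G.~Ponce, and L.~Vega, \emph{Unique
continuation for Schr\"odinger evolutions, with applications to profiles
of concentration and traveling waves}, Comm. Math. Phys. \textbf{305}
(2011), 487--512.

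\bibitem[Ens78]{Ens78}
V.~Enss, \emph{Asymptotic completeness for quantum mechanical potential
scattering. I}, Comm. Math. Phys. \textbf{61} (1978), 285--291.

\bibitem[FK99]{FK99}
S.~Flach and K.~Kladko, \emph{Moving discrete breathers?}, Phys. D
\textbf{127} (1999), 61--72.

\bibitem[FV17]{FV17}
A.~Fern\'andez-Bertolin and L.~Vega, \emph{Uniqueness properties for
discrete equations and Carleman estimates}, J. Funct. Anal. \textbf{272}
(2017), 4853--4869.

\bibitem[GJ87]{GJ87}
J.~Glimm and A.~Jaffe, \emph{Quantum physics. A functional integral
point of view}, second ed., Springer, New York, 1987.

\bibitem[H\"or73]{Hor73}
L.~H\"ormander, \emph{Lower bounds at infinity for solutions of
differential equations with constant coefficients}, Israel J. Math.
\textbf{16} (1973), 103--116.

\bibitem[IM14]{IM14}
H.~Isozaki and H.~Morioka, \emph{A Rellich type theorem for discrete
Schr\"odinger operators}, Inverse Probl. Imaging \textbf{8} (2014),
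475--489.

\bibitem[JW16]{JW16}
M.~Jenkinson and M.~I. Weinstein, \emph{Onsite and offsite bound states
of the discrete nonlinear Schr\"odinger equation and the
Peierls--Nabarro barrier}, Nonlinearity \textbf{29} (2016), 27--86.

\bibitem[KV00]{KV00}
P.~Kuchment and B.~Vainberg, \emph{On absence of embedded eigenvalues
for Schr\"odinger operators with perturbed periodic potentials}, Comm.
Partial Differential Equations \textbf{25} (2000), 1809--1826.

\bibitem[Lit66]{Lit66}
W.~Littman, \emph{Decay at infinity of solutions to partial differential
equations with constant coefficients}, Trans. Amer. Math. Soc.
\textbf{123} (1966), 449--459.

\bibitem[LKC25]{LKC25}
C.~J. Lustri, P.~G. Kevrekidis, and S.~J. Chapman, \emph{Exponential
asymptotics for translational modes in the discrete nonlinear
Schr\"odinger model}, arXiv:2501.08534.

\bibitem[MA94]{MA94}
R.~S. MacKay and S.~Aubry, \emph{Proof of existence of breathers for
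time-reversible or Hamiltonian networks of weakly coupled oscillators},
Nonlinearity \textbf{7} (1994), 1623--1643.

\bibitem[MCKC06]{MCKC06}
T.~R.~O. Melvin, A.~R. Champneys, P.~G. Kevrekidis, and J.~Cuevas,
\emph{Radiationless traveling waves in saturable nonlinear Schr\"odinger
lattices}, Phys. Rev. Lett. \textbf{97} (2006), 124101.

\bibitem[OB07]{OB07}
O.~F. Oxtoby and I.~V. Barashenkov, \emph{Moving solitons in the
discrete nonlinear Schr\"odinger equation}, Phys. Rev. E \textbf{76}
(2007), 036603.

\bibitem[PK84]{PK84}
M.~Peyrard and M.~D. Kruskal, \emph{Kink dynamics in the highly discrete
sine-Gordon system}, Phys. D \textbf{14} (1984), 88--102.

\bibitem[PR05]{PR05}
D.~E. Pelinovsky and V.~M. Rothos, \emph{Bifurcations of travelling wave
solutions in the discrete NLS equations}, Phys. D \textbf{202} (2005),
16--36.

\bibitem[Sic69]{Sic69}
J.~Siciak, \emph{Separately analytic functions and envelopes of
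holomorphy of some lower dimensional subsets of $\mathbb C^n$}, Ann.
Polon. Math. \textbf{22} (1969), 145--171.

\bibitem[VJ06]{VJ06}
R.~A. Vicencio and M.~Johansson, \emph{Discrete soliton mobility in
two-dimensional waveguide arrays with saturable nonlinearity}, Phys.
Rev. E \textbf{73} (2006), 046602.

\bibitem[Wei99]{Wei99}
M.~I. Weinstein, \emph{Excitation thresholds for nonlinear localized
modes on lattices}, Nonlinearity \textbf{12} (1999), 673--691.

\end{thebibliography}

\end{document}
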